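# Polar Lattices Achieve the Secrecy Capacity Without Chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, Liu and Ling showed that nested polar lattices give strong secrecy on the mod-Λ Gaussian wiretap channel at all rates below ½ log(σ_e²/σ_b²). They obtained reliability only by chaining many blocks together. We prove that a single pair of nested polar lattices, chosen by an explicit threshold rule, is both semantically secure and reliable under ordinary successive cancellation (SC) decoding. The gap to capacity is polynomially small, and no seed or shared randomness is used. A variant has error probability and leakage at most $2^{-N^\beta}$ for any $\beta<1/2$, where $N$ is the total length. The proof also settles the single-block problem of Mahdavifar and Vardy whenever Bob's channel is strictly less noisy than Eve's. The main tool is a new sharp-threshold inequality for polar bit-channels.

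## 1. Introduction

### 1.1 Previous results

In the mod-$\Lambda_s$ Gaussian wiretap channel, Bob and Eve observe the input plus Gaussian noise, reduced modulo a shaping lattice $\Lambda_s$. Their noise variances are $\sigma_b^2<\sigma_e^2$. Put $C_s=\frac12\log(\sigma_e^2/\sigma_b^2)$.

* Yan, Liu and Ling [1, Theorem 1] obtain strong secrecy at every rate below $C_s$. They put random bits on the set $\mathcal D$ of indices that are neither reliable for Bob nor useless to Eve. They cannot prove that Bob decodes the resulting lattice, and use the chaining of Şaşoğlu and Vardy [4] instead. Chaining needs a growing number of blocks and a separately delivered secret seed.
* Liu, Yan and Ling [2] add semantic security and a power constraint. Their bounds have the form $2^{-N^\beta}$, $\beta<1/2$, where $N$ is the length of one block. They also use chaining, as does the general polar scheme of [5].
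* The obstruction goes back to Mahdavifar and Vardy [3]. In one block they obtain either reliability with weak secrecy, or strong secrecy with no reliability guarantee on a noisy main channel. Luzzi and Bioglio [6] report the same obstruction in 2026.
* Renes, Renner and Sutter [7] avoid chaining with a two-layer polar scheme, but give no efficient algorithm for constructing it.
* Seeded extractors placed on top of a channel code also achieve secrecy capacity efficiently [8, 9]. These are not polar coset schemes, and we do not claim to improve their exponents.

### 1.2 Definitions

Logarithms are binary, $h$ is the binary entropy function, $N=2^n$, and
$$\theta=2^{-N^{0.1}}.$$
A binary word $s$ has $w(s)$ ones and $z(s)$ zeros. For a binary memoryless symmetric (BMS) channel $B$, we write $I(B)$ for its capacity, $H(B)=1-I(B)$, and $Z(B)$ for its Bhattacharyya parameter. The bit-channel $B_s$ is obtained by reading $s$ from left to right, applying Arıkan's minus transform for each 0 and his plus transform for each 1 [10]. The rows of the polar matrix are $g_s(a)=\mathbf 1[a\le s]$, where $s,a\in\{0,1\}^n$ are compared coordinatewise.

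**Channels.** Let $q=2^r$, and let $\mathbb G$ be $\mathbb Z/q$ (the *cyclic case*) or $\mathbb F_2^r$. Its elements have binary digits $\ell=0,\dots,r-1$, least significant first.

A channel $V$ on $\mathbb G$ is *symmetric* if $\mathbb G$ acts on its outputs and input $x$ yields the shift by $x$ of the output for input $0$. Let $I(V)$ be its mutual information under uniform input. The *level channel* $V^{(\ell)}$ sends a bit as digit $\ell$, with lower digits zero and higher digits uniform. It is a BMS channel.

A *$\mathbb G$-channel* is a symmetric channel such that, in the cyclic case, $V^{(\ell)}$ is degraded from $V^{(\ell+1)}$ for every $\ell<r-1$.

**Codes.** A set $J$ of indices $(\ell,s)$ is *closed* if it is upward closed in $s$ and, in the cyclic case, also in $\ell$. The elements of $\mathbb G$ whose digits vanish outside $\{\ell:(\ell,s)\in J\}$ then form a subgroup $\Gamma_s(J)$. Put
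$$C(J)=\Big\{\sum_s u_sg_s:\ u_s\in\Gamma_s(J)\Big\}\le \mathbb G^N .$$

A *polar coset scheme* is a pair of closed sets $\mathcal R\subseteq\mathcal G$. The digits of $(u_s)$ in $\mathcal G\setminus\mathcal R$ carry the message $M$. Those in $\mathcal R$ are private uniform bits, and all others are zero. Thus Alice sends a uniform element of a coset of $C(\mathcal R)$ in $C(\mathcal G)$.

The *rate* is $|\mathcal G\setminus\mathcal R|/N$. The *error* is the maximum error probability over messages. The *leakage* is the maximum of $I(M;Y_e^N)$ over all message distributions, where $Y_e^N$ is Eve's output. Vanishing leakage gives semantic security [8].

**Lattices.** In the cyclic case, $\Lambda(J)=\alpha\{x\in\mathbb Z^N:x\bmod q\in C(J)\}$ is a Construction D polar lattice. Put $P=q\alpha$. As in [1], assume $\Lambda_s\subseteq P\mathbb Z^N$, and let Alice send a uniform point, modulo $\Lambda_s$, of a coset of $\Lambda(\mathcal R)$ in $\Lambda(\mathcal G)$. Each output is then a uniformly random lift of its reduction modulo $P$. The channel is therefore equivalent to $N$ uses of
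$$A_\sigma:\ x\mapsto \alpha x+\mathcal N(0,\sigma^2)\bmod P .$$

### 1.3 New results

Let $\mathcal G(\sigma)=\{(\ell,s):H((A_\sigma^{(\ell)})_s)\le\theta\}$. This is the usual information set of a polar lattice designed for noise level $\sigma$.

**Theorem 1.** Fix $\sigma_e>\sigma_b>0$. There is an absolute constant $c_0>0$ such that the following hold for all large $N$.

**(a)** Let $\alpha=\sigma_b/n$, let $q$ be the least power of two with $P\ge n\sigma_e$, and let $\delta=N^{-c_0}$. Take
$$\mathcal G=\mathcal G(\sigma_b),\qquad \mathcal R=\mathcal G(e^{-\delta}\sigma_e)\cup\{(\ell,s)\in\mathcal G:z(s)<0.49n\}.$$
The pair $\Lambda(\mathcal R)\subseteq\Lambda(\mathcal G)$ has rate at least $C_s-N^{-c_0/2}$. Its leakage, and its error under ordinary multistage SC decoding, are at most $\theta^{1/3}$.

**(b)** For each fixed $\beta<1/2$ there are $c(\beta)>0$ and a pair of nested polar lattices with rate at least $C_s-N^{-c(\beta)}$, whose error and leakage are at most $2^{-N^\beta}$. The decoder runs SC in two stages.

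In both parts $r=O(\log\log N)$, and encoding and decoding modulo $P$ take $O(rN\log N)$ operations. Index sets with these guarantees can be computed deterministically in $\mathrm{poly}(N)$ arithmetic operations.

**Theorem 2.** Let $V,W$ be fixed $\mathbb G$-channels with outputs $Y_b,Y_e$. Suppose that for some $\delta_0>0$,
$$I(M;Y_e)\le(1-\delta_0)\,I(M;Y_b)\quad\text{whenever } M\to X\to(Y_b,Y_e).\tag{1}$$
Then polar coset schemes attain the guarantees of both parts of Theorem 1, with $C_s$ replaced by $I(V)-I(W)$.

Section 8 shows that Theorem 2 covers the usual binary wiretap channels and every fixed chain $\alpha\mathbb Z/\cdots/q\alpha\mathbb Z$. With a public dither, it also gives every rate below the secrecy capacity of the power-constrained Gaussian wiretap channel.

Both theorems rest on the next one. A *noise path* $(B^t)_{t\ge0}$ is one of the following families of BMS channels:

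* *erasure path:* a fixed BMS channel whose output is erased with probability $1-e^{-t}$;
* *Gaussian path:* $b\mapsto b+\mathcal N(0,v_0e^t)\bmod 2$, for some $v_0>0$.

**Theorem 3 (separation).** Let $0<\gamma<1/2$ and $\varepsilon>0$. There are $c>0$ and $n_0$ such that, for every $n\ge n_0$, every $\delta\ge N^{-c}$ and every noise path,
$$\#\{s\in\{0,1\}^n: H(B^0_s)>2^{-N^\gamma},\ I(B^\delta_s)>2^{-N^\gamma}\}\le N^{h(\gamma)+\varepsilon}.$$
If both thresholds are replaced by $N^{-5}$, the count is at most $N^\varepsilon$.

Earlier work bounds $|\mathcal D|$ by the number of unpolarized indices of a single channel. That number is governed by the scaling exponent, which exceeds $3.5$ [11], so it is far larger than $\sqrt N$. Theorem 3 gets below $\sqrt N$. Section 4 shows that so few random bits can be frozen without harming secrecy.

Our constants $c$ are very small, so the results are asymptotic.

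## 2. Preliminaries

A BMS channel is equivalent to a binary symmetric channel with random crossover probability $(1-\sqrt T)/2$, where $T\in[0,1]$ is known to the receiver. The channel $B^-$ has parameter $T_1T_2$, for independent copies $T_1,T_2$ of $T$. The channel $B^+$ is equivalent to two independent observations of one bit.

Put $m(B)=\mathbb ET$, and note that $Z(B)=\mathbb E\sqrt{1-T}$. We use the standard relations
$$Z^2\le 1-m\le H\le Z,\qquad Z^+=Z^2,\quad Z^-\le2Z,\qquad m^-=m^2,\quad m^+\le2m .$$
The last follows from $m^+=\mathbb E\frac{T_1+T_2-2T_1T_2}{1-T_1T_2}$. By induction, if $s=uv$ has length $n$, then
$$H(B_s)\le (N Z(B_u))^{2^{w(v)}},\qquad I(B_s)\le (N m(B_u))^{2^{z(v)}}.\tag{2}$$

The transforms preserve degradation, and $B^-$ is degraded from $B^+$. So for a $\mathbb G$-channel, the sets $\{H(V^{(\ell)}_s)\le\theta\}$ and $\{I(V^{(\ell)}_s)>\theta\}$ are closed.

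**Chain rule.** Let all digits $U_{\ell,s}$ be uniform. Order them by level and then lexicographically. Then
$$I(U_{\ell,s};Y^N\mid\text{earlier digits})=I(V^{(\ell)}_s),\qquad \sum_{\ell,s}I(V^{(\ell)}_s)=N I(V).\tag{3}$$
Indeed, the known lower levels can be subtracted. The polar matrix is unimodular, so the higher levels contribute an independent uniform vector, which absorbs all carries.

**Decoding.** The likelihood ratios at level $\ell$ are invariant under shifts in the higher digits. Arıkan's bound therefore applies at each level. For every codeword of $C(\mathcal G)$, multistage SC decoding fails with probability at most $\sum_{(\ell,s)\in\mathcal G}Z(V^{(\ell)}_s)$; see [10] and [3, Proposition 3].

**Less noisy channels.** $V$ is *less noisy* than $W$ if (1) holds with $\delta_0=0$. This relation passes to $N$ uses: replace one coordinate at a time, conditioning on the other outputs. By (3), it implies $H(V_s^{(\ell)})\le H(W_s^{(\ell)})$.

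**From total variation to leakage.** Suppose Eve's output laws for any two messages are within total variation distance $\eta\le1/2$. Then
$$\text{leakage}\le rN\eta+h(\eta).\tag{4}$$
To see this, couple $M$ with a copy $M'$ that is independent of $Y_e^N$ and satisfies $\Pr[M\ne M']\le\eta$. Then $H(M)=H(M'|Y_e^N)\le H(M|Y_e^N)+H(M'|M)$, and Fano's inequality applies.

## 3. The separation theorem

### 3.1 A sharp-threshold inequality

Send $X\in\{\pm1\}$ through $B$, where $(\mathbb EX)^2=x<1$, and put $f=\mathbb E[X|Y]$. Define
$$\mu_x(B)=\frac{\operatorname{Var}f}{\operatorname{Var}X}=\mathbb E\frac{(1-x)T}{1-xT}.$$
Thus $\mu_0=m$ and $1-\mu_x=\mathbb E\frac{1-T}{1-xT}$. Since $\mathbb E[f|X]$ is affine in $X$ and $\operatorname{Cov}(f,X)=\operatorname{Var}f$, we have
$$\mathbb E(X-f)^2=(1-x)(1-\mu_x),\qquad \mathbb E\operatorname{Var}(f|X)=(1-x)\mu_x(1-\mu_x).\tag{5}$$

For a noise path and a word $u$, put
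$$D_u(t)=\prod_{k:\,u_k=0}\Big(1+Z(B^t_{u_1\cdots u_{k-1}})^4\Big).$$

**Lemma 4.** For every word $u$, every $t$ and every $x\in[0,1)$,
$$-\partial_t\,\mu_x(B^t_u)\ \ge\ D_u(t)\,\mu_x(B^t_u)\,\big(1-\mu_x(B^t_u)\big).$$

This is an analogue of the Moore–Shannon inequality for relay networks [12], with a gain at every minus step. Sharp thresholds for bit-channels of the erasure channel were studied in [13]. The idea of combining (5) with the Efron–Stein inequality comes from work of Reeves and Pfister on Reed–Muller codes [14].

*Proof.* We induct on $u$, proving the claim for all $x$ at once.

Give each underlying channel use its own value of $t$. The expectations below are then polynomials in the values $e^{-t}$, or integrals of smooth functions over a torus. So we may differentiate under expectations. Also, the derivative of a symmetric function of two copies of a channel is twice its partial derivative in the first copy.

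*Empty word.* On an erasure path, $-\partial_t\mu_x=\mu_x$, which suffices.

On a Gaussian path, put $v=v_0e^t$. Let $p$ be the output density and $g=fp$. Both $p$ and $g$ solve the heat equation $\partial_v=\frac12\partial_y^2$ on the circle. Integration by parts gives
$$\partial_v\int g^2/p=\int\big(fg''-\tfrac12f^2p''\big)=-\int p\,(f')^2 .$$
Hence $-\partial_t\operatorname{Var}f=v\,\mathbb E f'(Y)^2$. By the Gaussian Poincaré inequality this is at least $\mathbb E\operatorname{Var}(f|X)$. Now use (5).

For the induction steps, write $B=B^t_u$ and $D=D_u(t)$.

*Plus step.* Let $Y_1,Y_2$ be the two observations. Put $f=\mathbb E[X|Y_1,Y_2]$ and $x_2=\mathbb E[X|Y_2]^2$. Applying (5) conditionally on $Y_2$ gives
$$(1-x)(1-\mu_x(B^+))=\mathbb E\big[(1-x_2)(1-\mu_{x_2}(B))\big],$$
where terms with $x_2=1$ are zero. Differentiate in the first copy and use the induction hypothesis:
$$-(1-x)\,\partial_t\mu_x(B^+)\ge 2D\,\mathbb E\big[(1-x_2)\mu_{x_2}(B)(1-\mu_{x_2}(B))\big]=2D\,\mathbb E\operatorname{Var}(f|X,Y_2).$$
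Given $X$, the observations are i.i.d. The Efron–Stein inequality therefore gives $2\,\mathbb E\operatorname{Var}(f|X,Y_2)\ge\mathbb E\operatorname{Var}(f|X)$. Applying (5) to $B^+$ completes this step.

*Minus step.* We have
$$\mu_x(B^-)=\mathbb E\Big[\frac{(1-x)T_2}{1-xT_2}\,\mu_{xT_2}(B)\Big].$$
Differentiating in the first copy and using the hypothesis gives $-\partial_t\mu_x(B^-)\ge2D\,\mathbb E[\varphi(T_2)\psi(T_2)]$, where
$$\varphi(T_2)=\mathbb E_{T_1}\frac{(1-x)T_1T_2}{1-xT_1T_2},\qquad \psi(T_2)=\mathbb E_{T_1}\frac{1-T_1}{1-xT_1T_2}.$$
Both functions are nondecreasing. Chebyshev's association inequality gives
$$\mathbb E[\varphi\psi]\ge\mathbb E\varphi\,\mathbb E\psi=\mu_x(B^-)\,\mathbb E\psi .$$
By symmetry and the identity $2-T_1-T_2=(1-T_1T_2)+(1-T_1)(1-T_2)$,
$$2\,\mathbb E\psi=1-\mu_x(B^-)+\mathbb E\frac{(1-T_1)(1-T_2)}{1-xT_1T_2}.$$
The last term is at least $(1-m(B))^2\ge Z(B)^4$. Hence $2\,\mathbb E\psi\ge(1+Z(B)^4)(1-\mu_x(B^-))$. ∎

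### 3.2 Proof of Theorem 3

Call a word $s$ of length $n$ *certified* for $B$ if $s=uv$ with $H(B_u)\le N^{-5}$ and $w(v)\ge\gamma n$. By (2) and $Z^2\le H$, this implies $H(B_s)\le2^{-N^\gamma}$. The same implication holds with $N^{-4}$ in place of $N^{-5}$. We prove the stronger bound
$$\#\{s:\ s\text{ is not certified for }B^0,\ I(B^\delta_s)>2^{-N^\gamma}\}\le N^{h(\gamma)+\varepsilon}.\tag{6}$$

Choose an integer $b\ge14$ with $h(7/b)<\varepsilon/2$, and put $c=\log(1+2^{-4b})/(2b)$. Call a word $u$ of length at most $n$ *unresolved* if $H(B^0_u)>N^{-5}$ and $m(B^\delta_u)>N^{-5}$.

*Step 1: unresolved words have small $D_u$.* Let $u$ be unresolved. The channels degrade as $t$ increases. So, throughout $[0,\delta]$,
$$Z(B^t_u)>N^{-5},\qquad N^{-5}<m(B^t_u)<1-N^{-10}.$$
Lemma 4 with $x=0$ says that $\ln\frac m{1-m}$ decreases at rate at least $D_u(t)$. Hence $\int_0^\delta D_u\,dt\le15\ln N\le 15n$. It follows that
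$$D_u(t)\le30n/\delta\tag{7}$$
on a subset of $[0,\delta]$ of measure at least $\delta/2$.

*Step 2: there are few unresolved words.* Fix $t$. After a given prefix, define the *default* next letter to be 1 if the current channel has $Z>2^{-b}$, and 0 otherwise. A word is determined by its length and the positions where it deviates from the default. Let $u$ be unresolved and satisfy (7).

* Each deviating 0 contributes a factor of at least $1+2^{-4b}$ to $D_u(t)$. For large $n$, the number of these is at most $\log(30nN^c)/\log(1+2^{-4b})\le n/b$.
* Each deviating 1 increases $-\log Z$ by at least $b$. No letter decreases it by more than 1. It starts nonnegative and ends below $5n$, so there are at most $6n/b$ such letters.

Thus, for each $t$, at most $(n+1)N^{h(7/b)}$ unresolved words satisfy (7). Integrate over $t$ and use Step 1. For large $n$, the number of unresolved words is at most
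$$2(n+1)N^{h(7/b)}\le N^{\varepsilon/2}.$$
Since $I\le m$, this proves the last sentence of Theorem 3.

*Step 3: suffixes.* Let $s$ be counted in (6), and suppose it is not unresolved. Write $s=uv$, where $u$ is the shortest prefix that is not unresolved. There are at most $1+2N^{\varepsilon/2}$ choices for $u$.

If $H(B_u^0)\le N^{-5}$, then $w(v)<\gamma n$, because $s$ is not certified. Otherwise $m(B^\delta_u)\le N^{-5}$, and (2) forces $z(v)<\gamma n$. So each $u$ admits at most $2N^{h(\gamma)}$ suffixes. This proves (6) for large $n$. ∎

**Remark.** The exceptional set is not empty. Fix BMS channels with $m(V)<1$ and $m(W)>0$. Take $s=0^k1^{n-k}$, with $k$ least such that $m(V)^{2^k}\le N^{-2}$. Then $I(V_s)\le1/N$, whereas $I(W_s)\ge m(W)^{2^k}/2\ge N^{-O(1)}$. So the rule of [1] puts a random bit on a bit-channel that is almost useless to Bob. Our scheme freezes this bit.

## 4. Freezing a few random bits

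**Lemma 5.** Let $S$ be a set of coordinates with $|S|<2^k$, where $k>0$ is real. On $S$, every row $g_s$ equals an integer combination of rows $g_{s'}$ with $s'\ge s$ and $z(s')<k$.

*Proof.* We have $g_s(a)=\prod_{i:s_i=0}(1-a_i)$. Suppose $z(s)\ge k$. Then some pattern of values of these $z(s)$ variables does not occur in $S$. The indicator polynomial of that pattern vanishes on $S$. It equals $\pm g_s$ plus an integer combination of rows $g_{s'}$ with $s'>s$. Induct on $z(s)$. ∎

Let $Q$ be a symmetric channel with output $Y$. A Markov kernel $Y\to Y'$ is *$\kappa$-contracting* if, under uniform input,
$$\operatorname{Var}\mathbb E[f(Y)|Y']\le(1-\kappa)\operatorname{Var}f(Y)\quad\text{for all }f\in L^2.$$
Let $Q'$ be $Q$ followed by this kernel. Write $\nu_C$ for the output law of $Q^N$ when the input is uniform on $C$, and put $\nu=\nu_{\mathbb G^N}$.

**Lemma 6.** Let $C\le C_1$ and $C\le C_2$ be subgroups of $\mathbb G^N$. Assume that:

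1. $C$ and $C_1$ have the same restriction to every set of fewer than $d$ coordinates;
2. $[C_2:C]\le2^K$ and $\mathrm{TV}(\nu_{C_2},\nu)\le\epsilon$;
3. the kernel is $\kappa$-contracting.

Send a uniform element of a coset of $C$ in $C_1$ over $Q'^N$. The output laws for any two cosets are within total variation distance
$$2\epsilon+\sqrt{2^K(1-\kappa)^d}.$$

This is a secrecy counterpart of a known principle in decoding: large distance and a little slack in the noise turn a weak guarantee into a strong one [15, 16].

*Proof.* Norms and expectations refer to the product measure $\nu$, which is shift invariant. Let $F=d\nu_C/d\nu$ and $F_2=d\nu_{C_2}/d\nu$. The function $F_2$ is the average of at most $2^K$ shifts of $F$, including $F$ itself. Hence $F\le2^KF_2$.

Put $F_0=F\cdot\mathbf 1[F_2\le2]$. This function is $C$-invariant, and $\|F_0\|_2^2\le2^{K+1}$. The event $\{F_2>2\}$ is $C_2$-invariant, so
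$$\|F-F_0\|_1=\nu_C(F_2>2)=\nu_{C_2}(F_2>2)\le2\,\mathbb E(F_2-1)_+\le2\epsilon .$$

For $c,c'\in C_1$, put $\Delta(y)=F_0(y-c)-F_0(y-c')$. Since $F_0\ge0$, we have $\|\Delta\|_2^2\le2^{K+2}$.

Let $|S|<d$. The function $\mathbb E[F_0(Y-c)\mid Y_S]$ depends on $c$ only through $c|_S$. By assumption 1 and $C$-invariance, it equals $\mathbb E[F_0(Y)\mid Y_S]$. The same holds for $c'$, so $\mathbb E[\Delta\mid Y_S]=0$.

Take the orthogonal Hoeffding decomposition $\Delta=\sum_S\Delta_S$, where $\Delta_S$ depends only on $Y_S$ and has mean zero in each of those coordinates. We have just shown that $\Delta_S=0$ for $|S|<d$.

Let $\mathsf T$ be conditional expectation given $Y'^N$. It is a tensor power of an operator that fixes constants and preserves mean zero. On mean-zero functions, that operator has squared norm at most $1-\kappa$. The functions $\mathsf T\Delta_S$ are therefore orthogonal, and
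$$\|\mathsf T\Delta\|_2^2\le(1-\kappa)^d\,2^{K+2}.$$

The two output laws have densities $\mathsf T[F(\cdot-c)]$ and $\mathsf T[F(\cdot-c')]$ with respect to the law of $Y'^N$ under uniform input. Since $\mathsf T$ contracts $L^1$, their total variation distance is at most $\frac12(4\epsilon+\|\mathsf T\Delta\|_2)$. ∎

## 5. The coding theorem

From now on $\gamma=0.1$. Since $h(0.1)<0.47$, we can fix an absolute constant $0<c_0\le10^{-4}$ such that (6) holds with right side $N^{0.47}$ whenever $\delta\ge N^{-c_0}$ and $n$ is large. Set $\delta=N^{-c_0}$.

An *information set* for a $\mathbb G$-channel $V$ is a closed set $J$ with
$$\{(\ell,s):s\text{ is certified for }V^{(\ell)}\}\subseteq J\subseteq\{(\ell,s):H(V_s^{(\ell)})\le\theta\}.$$
The set on the right is one example.

**Proposition 7.** Let $n$ exceed an absolute constant, and let $r\le n$. Let $V,W^\circ,Q,W$ be $\mathbb G$-channels such that:

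* (i) $V$ is less noisy than $W^\circ$;
* (ii) for each $\ell$, the level channels of $W^\circ$ and $Q$ are equivalent to the points $B^0$ and $B^\delta$ of a noise path;
* (iii) $Q$ followed by some $\delta^2$-contracting kernel is less noisy than $W$.

Let $\mathcal G^\circ\subseteq\mathcal G$ be information sets for $W^\circ$ and $V$, and put
$$\mathcal R=\mathcal G^\circ\cup\{(\ell,s)\in\mathcal G:z(s)<0.49n\}.$$
Then the scheme $\mathcal R\subseteq\mathcal G$ has rate at least $I(V)-I(W^\circ)-2r\delta$. Its SC error on $V$ and its leakage on $W$ are at most $\theta^{1/3}$.

*Proof. Error.* The error is at most $\sum_{\mathcal G}Z(V_s^{(\ell)})\le rN\sqrt\theta\le\theta^{1/3}$.

*Rate.* Consider the erasure path starting at $V^{(\ell)}$. The values $I(B_s^\delta)$ sum to $Ne^{-\delta}I(V^{(\ell)})$. So at least $N(e^{-\delta}I(V^{(\ell)})-\theta)$ of them exceed $\theta$. By (6), all but $N^{0.47}$ of these words are certified. Hence
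$$|\mathcal G|/N\ge I(V)-r(\delta+\theta+N^{-0.53}).$$
By (3), $|\mathcal G^\circ|/N\le I(W^\circ)+r\theta$. By Hoeffding's inequality, the fraction of words with $z(s)<0.49n$ is at most $N^{-0.0002}$. The rate bound follows.

*Leakage.* Let $\mathcal E=\{(\ell,s):I(Q_s^{(\ell)})>\theta\}$, which is a closed set. We apply Lemma 6 to
$$C=C(\mathcal R),\qquad C_1=C(\mathcal G),\qquad C_2=C(\mathcal R\cup\mathcal E).$$

The set $\mathcal G$ is closed and agrees with $\mathcal R$ on rows with $z(s)<0.49n$. Lemma 5 therefore gives assumption 1 with $d=N^{0.49}$.

By (ii) and (6), $|\mathcal E\setminus\mathcal G^\circ|\le rN^{0.47}$. So we may take $K=rN^{0.47}$.

By symmetry, the divergence $\mathrm{KL}(\nu_{C_2}\|\nu)$ equals the mutual information, under uniform input, between the output and the digits outside $\mathcal R\cup\mathcal E$. Expand it by the chain rule. The digits are independent, so conditioning on all earlier digits can only increase each term. By (3), the divergence is at most $rN\theta$. Pinsker's inequality then allows $\epsilon=\sqrt{rN\theta}$.

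Finally,
$$2^K(1-\delta^2)^d\le\exp\big(nN^{0.47}-N^{0.4898}\big)\le\theta .$$
So, over $Q'$, any two messages give output laws within distance $3\sqrt{rN\theta}$. By (4), the leakage over $Q'$ is at most $\theta^{1/3}$. By (iii), the same bound holds over $W$. ∎

**Computing the sets.** We use the degrading quantization of [17, 18], starting from the bin probabilities of each level channel. Initially and after each transform, merge outputs whose conditional input entropies lie in the same interval of length $N^{-7}$, keeping the hard decision.

Each merge degrades the channel and raises $H$ by at most $N^{-7}$. The transforms conserve average entropy, so the average excess at any depth is at most $(n+1)N^{-7}$. Every excess is nonnegative. Hence each $H(B_u)$ is overestimated by at most $N^{-5}$.

Select the words $uv$ for which the estimate at $u$ is at most $2N^{-5}$ and $w(v)\ge0.1n$, and take the closure of the selected indices. By the start of Section 3.2, this is an information set. It takes $\mathrm{poly}(N)$ operations to find. To ensure nesting, replace $\mathcal G$ by $\mathcal G\cup\mathcal G^\circ$. By (i), this is still an information set for $V$.

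## 6. Proof of part (a) of Theorems 1 and 2

### Theorem 1(a)

After rescaling, $A_\sigma^{(\ell)}$ is equivalent to
$$b\mapsto b+\mathcal N\big(0,\sigma^2/(2^\ell\alpha)^2\big)\bmod 2.$$
So $A_\sigma$ is a $\mathbb G$-channel. Let $V,W^\circ,Q,W$ be the channels $A_\sigma$ with respective variances
$$\sigma_b^2,\qquad e^{-2\delta}\sigma_e^2,\qquad e^{-\delta}\sigma_e^2,\qquad \sigma_e^2 .$$
For large $N$ these variances are increasing, so (i) and (ii) hold.

Let $\sigma\ge\sigma_b=n\alpha$. Under uniform input, the output density relative to the uniform measure on $\mathbb R/P\mathbb Z$ is
$$p(y)=\sum_{k\in\mathbb Z}e^{-2\pi^2\sigma^2k^2/\alpha^2}e^{2\pi iky/\alpha}.$$
Thus $|p-1|\le\xi:=e^{-n^2}$.

For (iii), use the kernel that adds Gaussian noise of variance $\tau^2=(1-e^{-\delta})\sigma_e^2$. It turns $Q$ into $W$. Let $\mathsf K$ be the corresponding convolution operator. If $\int fp=0$, Parseval's identity gives
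$$\operatorname{Var}\mathbb E[f(Y)|Y']=\int\frac{(\mathsf K(fp))^2}{\mathsf Kp}\le\frac{1+\xi}{1-\xi}\,e^{-4\pi^2\tau^2/P^2}\int f^2p .$$
Since $P<2n\sigma_e$, we have $\tau^2/P^2\ge\delta/(8n^2)$. The factor is therefore at most $1-\delta^2$ for large $N$, and Proposition 7 applies.

It remains to compute the rate. For $\sigma_b\le\sigma\le\sigma_e$, the differential entropy of the output is $\log P-O(\xi)$. Reducing the noise modulo $P$ lowers its differential entropy by at most the entropy of the nearest multiple of $P$. That entropy is $e^{-\Omega(n^2)}$, because $P\ge n\sigma$. Hence
$$I(A_\sigma)=\log P-\tfrac12\log(2\pi e\sigma^2)\pm e^{-\Omega(n^2)} .$$
So $I(V)-I(W^\circ)=C_s-O(\delta)$. Since $r=O(\log n)$, the rate is at least $C_s-N^{-c_0/2}$. ∎

### Theorem 2(a)

Let $\rho=4\delta/\delta_0$. Let $W^\circ$ use $V$ with probability $\rho$ and $W$ otherwise, and tell the receiver which one was used. Then (i) holds, and $I(W^\circ)\le I(W)+\rho r$.

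Let $Q$ be $W^\circ$ followed by erasure with probability $1-e^{-\delta}$. This gives (ii).

For (iii), erase once more with the same probability. This kernel multiplies variances by $e^{-\delta}\le1-\delta^2$. By (1), its output satisfies
$$I(M;Y')\ge e^{-2\delta}(1+\rho\delta_0)\,I(M;Y_e)=e^{-2\delta}(1+4\delta)\,I(M;Y_e)\ge I(M;Y_e)$$
for large $N$. Now apply Proposition 7. ∎

## 7. Proof of part (b) of Theorems 1 and 2

We use the tensor structure of the polar matrix, as in product codes and in [7]. The result is still a single polar coset scheme.

Choose $0<\varepsilon<1/2$ with $(1-\varepsilon)(\frac12-\varepsilon)>\beta$. Put
$$n_1=\lceil\varepsilon n\rceil,\qquad n_2=n-n_1,\qquad N_i=2^{n_i},\qquad k=\lfloor(\tfrac12-\varepsilon)n_2\rfloor .$$
Take the scheme $\mathcal R\subseteq\mathcal G$ of part (a) at length $N_1$, with its own $\alpha$ and $q$ in the lattice case. Put $\eta=2\cdot2^{-N_1^{0.1}/6}$. The error of this scheme is at most $\eta$. Pinsker's inequality, applied to two equiprobable messages, shows that Eve's output laws are pairwise within distance $\eta$. For large $N$ we have $N_2q\eta\le1/2$.

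In $\{0,1\}^{n_2}$, let $\mathcal B=\{v:w(v)\ge k\}$ and $\mathcal B'=\{v:z(v)<k\}\subseteq\mathcal B$. Appending suffixes, define the closed sets
$$\mathcal G^*=(\mathcal R\times\{0,1\}^{n_2})\cup(\mathcal G\times\mathcal B),\qquad \mathcal R^*=(\mathcal R\times\{0,1\}^{n_2})\cup(\mathcal G\times\mathcal B').$$

*Rate.* The message set is $(\mathcal G\setminus\mathcal R)\times(\mathcal B\setminus\mathcal B')$. By Hoeffding's inequality, the rate is multiplied by at least $1-2e^{-2\varepsilon^2n_2}$. The total gap is thus at most $N^{-c(\beta)}$ for some $c(\beta)>0$.

*Structure.* Since $g_{sv}=g_s\otimes g_v$, a codeword consists of $N_2$ segments of length $N_1$, indexed by $a\in\{0,1\}^{n_2}$. Put $\bar\Gamma_s=\Gamma_s(\mathcal G)/\Gamma_s(\mathcal R)$. In segment $a$, the coefficient of $g_s$ has class
$$y_s(a)=\sum_{v\in\mathcal B}\bar u_{sv}\,g_v(a)\in\bar\Gamma_s .$$
Here $\bar u_{sv}$ is a message symbol for $v\notin\mathcal B'$, and is uniform for $v\in\mathcal B'$.

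All digits in $\mathcal R\times\{0,1\}^{n_2}$ are uniform, and the polar matrix is invertible. So, given all the $y_s(a)$, the segments are independent uses of the short scheme. Segment $a$ carries the short message $(y_s(a))_s$.

*Error.* Bob first decodes each segment. The probability that at least $2^{k-1}$ segments fail is at most $(N_2\eta)^{2^{k-1}}\le2^{-2^{k-1}}$.

Any smaller number of errors is corrected by min-sum SC decoding of the binary Reed–Muller code spanned by $\{g_v:v\in\mathcal B\}$. To check this, assume by symmetry that zero was sent, and use inputs $\pm1$. A check node outputs at least the minimum of its inputs, and a variable node outputs their sum. So the statistic for row $v$ is at least a sum of $2^{w(v)}\ge2^k$ distinct inputs, which is positive.

Bob applies this decoder to each $y_s$ one digit at a time, subtracting each decoded layer. Subtraction creates no new error positions. The total cost is $O(rN\log N)$.

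*Leakage.* Consider two messages that differ only in the symbols $(\bar u_{sv})_v$ for one $s$. Condition on $y_{s'}$ for all $s'\ne s$.

In each segment, Eve's output now has one of at most $q$ laws, pairwise within distance $\eta$. These laws share a common part of mass $1-q\eta$. So her view can be simulated from $y_s|_S$, where $S$ contains each $a$ independently with probability $q\eta$.

If $|S|<2^k$, Lemma 5 shows that the uniform symbols in $\mathcal B'$ make the law of $y_s|_S$ independent of the message. Moreover,
$$\Pr[|S|\ge2^k]\le(N_2q\eta)^{2^k}\le2^{-2^k}.$$
Changing one $s$ at a time, any two messages give output laws within distance $N_12^{-2^k}$.

Finally, $2^k\ge N^{\beta'}$ for some $\beta'>\beta$ and all large $N$. Together with (4), this bounds both the error and the leakage by $2^{-N^\beta}$. ∎

**The error exponent ½ is optimal for these lattices.** Consider any polar lattice coset scheme with rate bounded away from zero, $r\le n$ and $P=O(n)$. At least $\Omega(N/n)$ rows carry message digits. So some message index $(\ell,s)$ has $w(s)\le(\frac12+o(1))n$. Adding $\alpha2^\ell g_s$ changes the message, and this vector has squared length at most $N^{1/2+o(1)}$. The error in distinguishing two such inputs shows that every decoder has error at least $2^{-N^{1/2+o(1)}}$.

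## 8. Channels covered by Theorem 2

**Degradation with an erasure component.** Condition (1) holds if $W$ is degraded from $V$ followed by erasure with probability $\delta_0$. This covers any two binary symmetric channels, or two binary erasure channels, with $I(V)>I(W)$. It also covers $A_{\sigma_b},A_{\sigma_e}$ for any fixed $\alpha$ and $q$. Indeed, a Gaussian density on a circle is bounded below, so Eve's extra noise has a uniform component.

**A compactness criterion.** Let the input alphabet be finite, and let $W$ be degraded from $V$. Suppose the output laws $V_x$ have finite pairwise $\chi^2$-divergences. For an input law $p$ and a unit vector $a$ with $\sum a_x=0$, put
$$\Phi_V(p,a)=\int\frac{(\sum_x a_xV_x)^2}{\sum_x p_xV_x}.$$
By dominated convergence, $\Phi_V$ and $\Phi_W$ are continuous on this compact set of pairs $(p,a)$.

Let $L=(\sum a_xV_x/\sum p_xV_x)(Y_b)$. Then $\Phi_V=\mathbb EL^2$ and $\Phi_W=\mathbb E\big[\mathbb E[L|Y_e]^2\big]$. Suppose $L$ is not a function of $Y_e$ for any $(p,a)$. Compactness then gives $\Phi_W\le(1-\delta_0)\Phi_V$ for some $\delta_0>0$.

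The Hessian of $p\mapsto I(X;Y_b)$, in nats, is $-\Phi_V$, and similarly for $W$. So $(1-\delta_0)I(X;Y_b)-I(X;Y_e)$ is concave in $p$. Jensen's inequality, applied to the laws of $X$ given $M$, gives (1).

**Binary inputs.** Here $L$ determines Bob's likelihood ratio. If it were a function of $Y_e$, we would have $I(V)=I(W)$. So Theorem 2 applies to every degraded BMS pair with positive secrecy capacity and $\chi^2(V_0\|V_1)<\infty$. This includes binary-input Gaussian channels, and all finite-output main channels with positive transition probabilities. For these pairs, a scheme of the form in [3] achieves the secrecy capacity with both strong secrecy and reliability, in one block and with ordinary SC decoding.

**The power-constrained Gaussian channel.** Let the power be $P_0$. Divide $\mathcal N(0,P_0)$ into $q$ equiprobable intervals, and let $\phi$ map $\mathbb F_2^r$ bijectively to their conditional means. Alice sends $\phi(x_j+\omega_j)$, where $x$ is her codeword and the $\omega_j$ are independent, uniform and public. The expected power is at most $P_0$ for every message.

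With $\omega_j$ included in the output, both channels are $\mathbb F_2^r$-channels. Given $\omega_j$, the compactness criterion applies. Indeed, $(Y_b,Y_e)$ has a positive joint density, and $L$ is nonconstant because distinct Gaussian translates are linearly independent. Averaging over $\omega_j$ gives (1).

As $q\to\infty$, the constellation converges in law to $\mathcal N(0,P_0)$. Lower semicontinuity of mutual information gives $\liminf I(V)\ge\frac12\log(1+P_0/\sigma_b^2)$. Also $I(W)\le\frac12\log(1+P_0/\sigma_e^2)$ for every $q$. Thus every rate below the secrecy capacity
$$\tfrac12\log\frac{1+P_0/\sigma_b^2}{1+P_0/\sigma_e^2}$$
is achieved in one block, with no secret seed, complexity $O(N\log N)$, and error and leakage at most $2^{-N^\beta}$. This application uses a public dither and a constellation map in place of the discrete Gaussian shaping of [2].
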